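\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Surface groups in every characteristic]
{One embedding of the genus 2 surface group\\ for every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Button's theorem that the closed orientable
surface group of genus 2 embeds explicitly in $SL(2,\F_p(x,y))$ for every
prime $p$. The same matrices work for all $p$, and they are shown to give
a faithful representation by using one observation about leading
coefficients twice.
\end{abstract}

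\maketitle

\section{\bf Introduction}

Let $S_g$ be the fundamental group of the closed orientable surface of
genus $g\geq 2$. Can $S_g$ act properly on a finite product of locally
finite trees? This was asked by Fisher, Larsen, Spatzier and Stover in
\cite{flss}, where it is shown that an embedding in $PGL(2,K)$, for $K$ a
global field of positive characteristic, would supply such an action. No
embedding of this kind appears to be known, which makes it natural to look
at fields of transcendence degree two. As every $S_g$ has finite index in
$S_2$, only genus 2 need be considered.

For $p\geq 5$, \cite{flss} Theorem 4 uses a character variety to embed
$S_2$ in $PGL(2,K)$ with $K$ some finite extension of $\F_p(x,y)$. Button
then gave explicit embeddings in $SL(2,\F_p(x,y))$ for all primes $p$, in
\cite{but} Theorem 5.4 and Corollary 5.5 (see also \cite{but19} Section 8).
His proof starts from a four parameter family of pairs of matrices with
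diagonal commutator. The parameters are chosen so that three traces have
prescribed valuations, whereupon a criterion of Conder \cite{con} for
groups acting on the Bruhat--Tits tree shows that the pair generates a free
group. Two copies of this group are then amalgamated using a result of
Shalen \cite{sha}. The prime 2 needs its own choice of parameters, which
leads to entries involving polynomials of degree up to 13.

Here we prove Button's theorem with no valuations, trees or division into
cases, and over an arbitrary ground field $k$. Lemma \ref{lead} finds the
leading coefficient of a product of matrices in which a variable occurs
only in top right entries. In Section 2 we apply it to the variable $x$,
obtaining a free subgroup $\langle A,B\rangle$ of $SL(2,k(x))$ whose upper
triangular elements are the powers of $[A,B]$. In Section 3 we apply it to
the variable $y$, and this gives the embedding in Theorem \ref{main}. The
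only results quoted in these two sections are textbook facts about free
products and amalgams. In Section 4 we recover Button's application to
minimal faithful actions of $S_g$ on a locally finite tree.

The ingredients have been used before. Lemma \ref{lead} is a form of the
leading coefficient argument in \cite{sha} Proposition 1.3, which is also
the method of \cite{but} and, in characteristic zero, of \cite{wu}
Appendix A. Our representation of the modular group $C_2*C_3$ is, up to
conjugation and a change of variable, the one shown to be faithful for odd
$p$ in \cite{flss} Section 3, where the construction is credited to
Hausdorff. It is also the projective Burau representation on three strands
(see \cite{mov}). The idea of finding $S_2$ inside a double of the modular
group is in \cite{flss} too. What we add is that the doubling can be
carried out over $k(x,y)$ itself, by a projective involution of the same
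shape as the one generating $C_2$. Consequently a single lemma gives the
freeness of the two factors, the condition needed to amalgamate them and
the faithfulness of the amalgam.

\section{\bf A free group with triangular commutator}

Throughout $k$ is any field, $x$ and $y$ are independent indeterminates and
$[g,h]=ghg^{-1}h^{-1}$. All matrices are 2 by 2. We write $\ell(G)$ for the
bottom left entry of $G$, and $E$ for the matrix with top right entry 1 and
all other entries 0, so that
\[EGE=\ell(G)E\qquad\mbox{and}\qquad \tr(GE)=\ell(G).\]

\begin{lem} \label{lead}
Let $M_0,G_1,\ldots,G_n$ be matrices over a field $K$, where $n\geq 1$ and
no $G_i$ is upper triangular. For an indeterminate $t$, put $M=M_0+tE$ and
\[P=G_1MG_2\cdots MG_n.\]
Then $P$ is not upper triangular and $\tr(PM)\in K[t]$ has degree exactly
$n$.
\end{lem}
\begin{proof}
The entries of $P$ have degree at most $n-1$ and the coefficient of
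$t^{n-1}$ in $P$ is $Q=G_1EG_2\cdots EG_n$. As
$EQE=\ell(G_1)\cdots\ell(G_n)E\neq 0$, we have $\ell(Q)\neq 0$. Thus
$\ell(P)$ is non-zero of degree $n-1$, and so
$\tr(PM)=t\,\ell(P)+\tr(PM_0)$ has degree $n$.
\end{proof}

Now take the modular group $\Gamma=\langle s,u\mid s^2,u^3\rangle$, its
element $w=su$, and the matrices
\[X=\mat{0}{x}{-1}{0},\qquad U=\mat{0}{-1}{1}{-1},\qquad
W=XU=\mat{x}{-x}{0}{1}.\]
Since $X^2=-xI$ and $U^3=I$, sending $s$ to $X$ and $u$ to $U$ defines a
homomorphism $\pi:\Gamma\rightarrow PGL(2,k(x))$.

\begin{prop} \label{mod}
If $g\in\Gamma$ then $\pi(g)$ is upper triangular exactly when
$g\in\langle w\rangle$. Moreover $\pi$ is injective.
\end{prop}
\begin{proof}
As $W$ is upper triangular, whether $\pi(g)$ is upper triangular depends
only on the double coset $\langle w\rangle g\langle w\rangle$. Suppose that
$g\notin\langle w\rangle$, and choose $g$ in its double coset so that its
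reduced word contains as few letters $s$ as possible. This word is not
empty. It cannot end with $s$ because $sw=u$, and it cannot begin with $s$
because $w^{-1}s=u^{-1}$. Hence $g=u^{\pm1}su^{\pm1}\cdots su^{\pm1}$.
Neither $U$ nor $U^{-1}$ is upper triangular, so Lemma \ref{lead} with
$K=k$, $t=x$ and $M=X$ shows that $\pi(g)$ is not upper triangular.

In particular the kernel of $\pi$ lies in $\langle w\rangle$. But $W^n$ has
diagonal entries $x^n$ and 1, so it is scalar only for $n=0$.
\end{proof}

To pass to matrices of determinant 1 we take commutators. Put $V=XUX^{-1}$
and
\begin{equation} \label{ab}
A=VU^{-1}=\mat{1+x}{-1}{-1/x}{1/x},\qquad
B=U^{-1}V=\mat{1+1/x}{x}{1}{x}.
\end{equation}
Using $U^3=V^3=I$ and $X^{-1}=-x^{-1}X$, we find that
\begin{equation} \label{comm}
[A,B]=VU^{-2}VUV^{-2}U=(VU)^3=-x^{-3}W^6.
\end{equation}

\begin{co} \label{free}
The matrices $A,B$ freely generate a free subgroup of $SL(2,k(x))$, whose
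upper triangular elements are precisely the powers of $[A,B]$.
\end{co}
\begin{proof}
For any groups $G$ and $H$, the kernel of $G*H\rightarrow G\times H$ is
free on the commutators $g^{-1}h^{-1}gh$, where $1\neq g\in G$ and
$1\neq h\in H$ (\cite{ser} I.1.3 Proposition 4). Thus the kernel $F$ of
$\Gamma\rightarrow C_2\times C_3$ is free on $\alpha=susu^{-1}$ and
$\beta=u^{-1}sus$. The matrices $A,B$ represent $\pi(\alpha),\pi(\beta)$
and $\pi$ is injective, so they are free generators and (\ref{comm}) gives
$[\alpha,\beta]=w^6$. The image of $w$ in $C_2\times C_3$ has order 6, so
$F\cap\langle w\rangle=\langle[\alpha,\beta]\rangle$. Now apply
Proposition \ref{mod}.
\end{proof}

\section{\bf Embedding the surface group}

\begin{thm} \label{main}
Let $k$ be any field, for instance $\F_p$ for any prime $p$. Set
\[A=\mat{1+x}{-1}{-1/x}{1/x},\qquad B=\mat{1+1/x}{x}{1}{x},\qquad
Y=\mat{x}{y}{x-1}{-x}\]
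and $C=YAY^{-1}$, $D=YBY^{-1}$. Then sending $a,b,c,d$ to $A,B,C,D$
defines a faithful representation
\[\rho:S_2=\langle a,b,c,d\mid[a,b][c,d]\rangle\longrightarrow
SL(2,k(x,y)).\]
\end{thm}
\begin{proof}
We have $Y^2=\delta I$ for $\delta=x^2+(x-1)y\neq 0$, and
\[YW=\mat{x^2}{y-x^2}{x^2-x}{-x^2}=xW^{-1}Y.\]
Thus $YWY^{-1}=xW^{-1}$, and (\ref{comm}) gives
$[C,D]=-x^3W^{-6}=[A,B]^{-1}$. Hence $\rho$ is a homomorphism.

The group $S_2$ is the free product of the free groups $\langle a,b\rangle$
and $\langle c,d\rangle$, amalgamated over the subgroup $H$ generated by
$[a,b]=[c,d]^{-1}$. By Corollary \ref{free}, $\rho$ is injective on both
factors. An element $\gamma$ which is not conjugate into a factor is
conjugate to a cyclically reduced product $g_1g_2\cdots g_{2n}$ with
$n\geq 1$, whose terms lie alternately in $\langle a,b\rangle\setminus H$
and $\langle c,d\rangle\setminus H$ (see \cite{ls} IV.2). Write
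$\rho(g_i)=G_i$ for $i$ odd and $\rho(g_i)=YG_iY^{-1}$ for $i$ even. Each
$G_i$ lies in $\langle A,B\rangle$ and is not a power of $[A,B]$, so by
Corollary \ref{free} it is not upper triangular. As $Y^{-1}=\delta^{-1}Y$,
we have
\begin{equation} \label{trace}
\tr\rho(\gamma)=\delta^{-n}\tr(G_1YG_2Y\cdots G_{2n}Y).
\end{equation}
By Lemma \ref{lead} with $K=k(x)$, $t=y$ and $M=Y$, the trace on the right
is a polynomial in $y$ of degree $2n$, whereas $\delta^n$ has degree $n$.
Therefore $\tr\rho(\gamma)\neq 2$ and so $\rho(\gamma)\neq I$.
\end{proof}

Restricting $\rho$ embeds every $S_g$ in $SL(2,k(x,y))$. These groups are
torsion free, so $\rho$ remains faithful on passing to $PSL(2,k(x,y))$.

\section{\bf Actions on the Bruhat--Tits tree}

It is shown in \cite{but} Theorem 4.4 that a proper action of $S_g$ on a
finite product of locally finite trees, preserving factors, would make each
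non-identity element loxodromic in some minimal faithful action on one such
tree. The existence of these actions is \cite{but} Corollary 5.6. We check
that our matrices also provide them, following the deduction given there.

Let $L=\F_p((1/x))$ and let $\deg$ be the extension to $L$ of the degree in
$x$. We use the following standard facts. The group $SL(2,L)$ acts on the
regular tree $T$ of valence $p+1$, and acts on the set of ends
$\mathbb P^1(L)$ by M\"obius transformations (\cite{ser} II.1). A matrix
$G$ is loxodromic exactly when $\deg\tr G>0$ (\cite{ms} II.3). If a group
acting on a tree has loxodromic elements then the union of their axes is
its unique minimal invariant subtree (\cite{cm} Proposition 3.1).

\begin{co} \label{act}
Let $g\geq 2$ and let $\gamma_1,\ldots,\gamma_m$ be non-identity elements
of $S_g$. Then for any prime $p$ there is a minimal faithful action of
$S_g$ on a tree of valence at most $p+1$ in which every $\gamma_i$ is
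loxodromic.
\end{co}
\begin{proof}
Regard $S_g$ as a finite index subgroup of $S_2$. As $L$ is uncountable, it
contains an element $\eta$ transcendental over $\F_p(x)$. For any integer
$N$, setting $y=x^N\eta$ embeds $\F_p(x,y)$ in $L$, so that $\rho$ embeds
$S_2$ in $SL(2,L)$.

A non-identity element $G\in\langle A,B\rangle$ corresponds to an element
of infinite order in $\Gamma$, which is therefore conjugate to
$u^{\pm1}s\cdots u^{\pm1}s$ with $n\geq 1$ letters $s$. The associated
product of the matrices $U^{\pm1}$ and $X$ has determinant $x^n$, and its
trace has degree $n$ by Lemma \ref{lead}. Since $\tr^2/\det$ is unchanged
by conjugation and by scaling, $\deg\tr G=n/2>0$. Hence every non-identity
element conjugate into a factor of $S_2$ is loxodromic, whatever the value
of $N$. For any other $\gamma_i$, formula (\ref{trace}) expresses the trace
as a quotient of polynomials in $y$ of degrees $2n$ and $n$. Once $N$ is
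large the leading terms dominate, so that $\deg\tr\rho(\gamma_i)$ is $nN$
plus a constant. We can thus fix $N$ making all the $\gamma_i$ loxodromic.

Let $T'$ be the union of the axes of the loxodromic elements of $S_2$. Each
of these has a positive power in $S_g$, so $S_g$ acts minimally on $T'$.
The loxodromic element $[A,B]$ fixes the end $\infty$, which is therefore
an end of $T'$, as are $A(\infty)=-x-x^2$ and $B(\infty)=1+1/x$. A matrix
in $SL(2,L)$ fixing these three distinct points is $\pm I$. As $\rho$ is
faithful and $S_g$ is torsion free, the action on $T'$ is faithful.
\end{proof}

Finally, the transcendence of $y$ is essential to the last step in the
proof of Theorem \ref{main}. We do not know whether $\rho$ stays faithful
for some value of $y$ algebraic over $\F_p(x)$. By \cite{flss} Theorem 3,
any such value would give a proper action of $S_g$ on a finite product of
locally finite trees.

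\begin{thebibliography}{99}

\bibitem{but19} J.\,O.\,Button,
{\it Groups acting faithfully on trees and properly on products of trees},
arXiv:1910.04614 (2019).

\bibitem{but} J.\,O.\,Button,
{\it Groups acting on products of locally finite trees},
arXiv:2603.06139 (2026).

\bibitem{con} M.\,J.\,Conder,
{\it Discrete and free two-generated subgroups of $SL_2$ over
non-archimedean local fields},
J. Algebra {\bf 553} (2020), 248--267.

\bibitem{cm} M.\,Culler and J.\,W.\,Morgan,
{\it Group actions on $\mathbb R$-trees},
Proc. London Math. Soc. (3) {\bf 55} (1987), 571--604.

\bibitem{flss} D.\,Fisher, M.\,Larsen, R.\,Spatzier and M.\,Stover,
{\it Character varieties and actions on products of trees},
Israel J. Math. {\bf 225} (2018), 889--907; arXiv:1605.05163.

\bibitem{ls} R.\,C.\,Lyndon and P.\,E.\,Schupp,
{\it Combinatorial Group Theory}, Springer-Verlag, 1977.

\bibitem{ms} J.\,W.\,Morgan and P.\,B.\,Shalen,
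{\it Valuations, trees, and degenerations of hyperbolic structures, I},
Ann. of Math. (2) {\bf 120} (1984), 401--476.

\bibitem{mov} S.\,Morier-Genoud, V.\,Ovsienko and A.\,Veselov,
{\it Burau representation of braid groups and $q$-rationals},
arXiv:2309.04240 (2023).

\bibitem{ser} J.-P.\,Serre, {\it Trees}, Springer-Verlag, 1980.

\bibitem{sha} P.\,B.\,Shalen,
{\it Linear representations of certain amalgamated products},
J. Pure Appl. Algebra {\bf 15} (1979), 187--197.

\bibitem{wu} J.\,Wu,
{\it Failure of the congruence Hasse principle for commutators in
orientable surface groups}, arXiv:2610.36497 (2026).

\end{thebibliography}

\end{document}
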